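\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dimH}{\operatorname{dim}_H}
\newcommand{\CLip}{C^{1+\mathrm{Lip}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[The dimension formula for driven sigmoidal maps]
{A short proof of the dimension formula\\ for chaotically driven sigmoidal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
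Keller and Otani found a thermodynamic formula for the Hausdorff dimension of
the set over which sigmoidal maps driven by a baker transformation
synchronize. We give a short proof that needs no strong stable foliation.
Its main step compares the time averages of two orbits, one of which stays
above the other, and shows that the graph separating the two basins is
Lipschitz in the stable variable. A single family of Gibbs measures then
gives both parts of the theorem. Their fine structure theorems follow from
the same step.
\end{abstract}

\maketitle

\section{Introduction}

The systems in this note are skew products
\[
f:\Theta\times\R\to\Theta\times\R,\qquad
f(\theta,y)=(T\theta,f_\theta(y)),
\]
over a bi-measurable bijection $T$. Their fibre maps are \emph{sigmoidal}:
they are uniformly bounded and $C^3$, with positive derivative and negative
Schwarzian derivative. We write $f^n(\theta,y)=(T^n\theta,f^n_\theta(y))$.
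The attractor $\bigcap_nf^n(\Theta\times\R)$ meets the fibre over $\theta$ in
an interval $[\varphi^-(\theta),\varphi^+(\theta)]$, and we are interested in
the size of the $T$-invariant \emph{pinched set}
\[
P:=\{\theta\in\Theta:\varphi^-(\theta)=\varphi^+(\theta)\}.
\]
It is expressed through a third graph $\varphi^*$ and the exponents
\[
\lambda^i(\nu):=\int\log f_\theta'(\varphi^i(\theta))\,d\nu(\theta)
\qquad(i\in\{-,*,+\}),
\]
where $\nu$ belongs to the set $\cM_T$ of $T$-invariant probability measures.
The graph $\varphi^*$ is defined by the following older result, which goes
back to J\"ager \cite{J} and involves no hyperbolicity of the base.

\begin{proposition}[{\cite[Proposition 2.21]{O}; restated in
\cite{KO,FKG}}]\label{prop:tri}
There is a measurable function $\varphi^*$ with
$\varphi^-\le\varphi^*\le\varphi^+$ such that every ergodic $\nu\in\cM_T$ is
of one of these types:
\begin{enumerate}[(i)]
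\item $\varphi^-=\varphi^*=\varphi^+$ a.s., and $\lambda^*(\nu)\le0$;
\item $\varphi^-=\varphi^*<\varphi^+$ a.s.\ and
$\lambda^+(\nu)<0=\lambda^*(\nu)$, or $\varphi^-<\varphi^*=\varphi^+$ a.s.\
and $\lambda^-(\nu)<0=\lambda^*(\nu)$;
\item $\varphi^-<\varphi^*<\varphi^+$ a.s., and
$\lambda^\pm(\nu)<0<\lambda^*(\nu)$.
\end{enumerate}
Modulo $\nu$, the invariant graphs are exactly
$\varphi^-,\varphi^*,\varphi^+$, and the lifts $\nu_{\varphi^i}$ of $\nu$ to
these graphs are the only ergodic $f$-invariant measures over $\nu$. For
$\nu$-a.e.\ $\theta$,
\begin{equation}\label{eq:sep}
\begin{aligned}
f^n_\theta(y)-\varphi^-(T^n\theta)&\to0
 &&\text{whenever }\varphi^-(\theta)\le y<\varphi^*(\theta),\\
f^n_\theta(y)-\varphi^+(T^n\theta)&\to0
 &&\text{whenever }\varphi^*(\theta)<y\le\varphi^+(\theta).
\end{aligned}
\end{equation}
\end{proposition}

In particular, for ergodic $\nu$,
\begin{equation}\label{eq:signs}
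\lambda^*(\nu)<0\quad\Longrightarrow\quad\nu(P)=1
\quad\Longrightarrow\quad\lambda^*(\nu)\le0.
\end{equation}

\subsection{The contribution of this note}
For partially hyperbolic systems over a baker map, Keller and Otani
\cite{KO} described the structure of $P$ and deduced a variational formula
for $\dimH P$. This is their Theorem~5 and our Theorem~\ref{thm:dim}. We
give a shorter proof of it, which is contained in Section~\ref{sec:proofs}.
It uses Proposition~\ref{prop:tri}, without which $\lambda^*$ is not
defined, and the classical facts listed in Section~\ref{sec:prelim}.

The main observation is the following. Suppose that two points lie over the
same stable segment of the base, and that the line joining them is steep.
Then the upper point stays above the lower one forever, so its time average
is at least as large. But orbits below $\varphi^*$ have time average
$\int\varphi^-d\nu$, and orbits above it have time average
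$\int\varphi^+d\nu$. If these two numbers differ, then $\varphi^*$ can have
no steep chords. Hence it is Lipschitz in the stable variable.

\subsection{Relations to the proof of Keller and Otani}
We keep the plan of \cite{KO}: a non-empty $P$ has full Lebesgue measure or
there is a regular invariant graph, and thermodynamic formalism is applied to
that graph. The elementary argument for Theorem~\ref{thm:top} is also
theirs. Both main steps, however, are replaced.

To find the graph, they construct the strong stable bundle, bound its
derivatives, integrate it, control the domains of its leaves, and transport
Lyapunov exponents along them
\cite[Corollary 1.2, Lemmas 2.3 and 3.1--3.4]{KO}. Here this is done by
Lemmas~\ref{lem:cone} and~\ref{lem:lip}. To find the dimension, they use
Theorem~2.1 and Lemma~2.69 of \cite{O}, the multifractal analysis behind
\cite{KO13}, and the semi-uniform ergodic theorem. Here it comes from
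Lemma~\ref{lem:width} and one covering estimate. The fine structure results
of \cite{KO} are no longer needed on the way, and we recover them in the
appendix. For fibre maps that depend on both base coordinates, see
\cite{FKG}.

\subsection{Relations to other methods}
Lemma~\ref{lem:cone} is the usual cone condition of hyperbolic dynamics.
Lemma~\ref{lem:lip} is a variant of Hopf's argument \cite{H}, with an
inequality between ordered orbits in place of an equality between asymptotic
ones. Its conclusion is akin to the invariance principle \cite{L,AV}; see
\cite{CP} for a recent use of that principle with one-dimensional fibres.
Lemma~\ref{lem:width} is a version of \cite[Theorem 1b]{KO13} and
\cite[Lemma 2.69]{O}, proved by the familiar device of passing to
reciprocals. The measures $\nu_q$ used below are standard in multifractal
analysis \cite{BS}.

\section{Sigmoidal maps over a baker map: Setting and results}

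\subsection{Preliminaries}\label{sec:prelim}
Identify $\T=\R/\Z$ with $[0,1)$ and fix $a\in(0,1)$. Let $\tau:\T\to\T$ map
each of $[0,a)$ and $[a,1)$ affinely and increasingly onto $[0,1)$. Its
inverse branches, extended to $[0,1]$, are
\[
\rho_\xi(x):=ax\quad(\xi<a),\qquad
\rho_\xi(x):=a+(1-a)x\quad(\xi\ge a).
\]
The baker map is $T(\xi,x)=(\tau\xi,\rho_\xi x)$. Throughout we work under
the assumptions of \cite{KO}.

\begin{hypothesis}
The base is the baker map on $\Theta=\T^2$. The sigmoidal map
$f_{(\xi,x)}=f_x$ is independent of $\xi$ and continuous in $x\in\T$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:ph}
Compact intervals $I\subseteq J^\circ$ are given such that $\varphi^\pm$ take
values in $I$,\footnote{In \cite{KO} this is part of Definition 2.5. Numbers
refer to the arXiv version.} all $f_x$ map $J$ into $I^\circ$, and
$\inf_{\T\times J}\tau'(x)f'_{\tau x}(y)>1$.
\end{hypothesis}

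\begin{hypothesis}
The function $f_x(y)$ is $C^2$ on $\T\times J$.
\end{hypothesis}

Every point has a $\tau$-preimage in each branch, so Hypothesis~\ref{hyp:ph}
gives
\[
\kappa:=\min_{\T\times J}f_x'(y)\ >\ \sigma:=\max\{a,1-a\}.
\]
Put $K_0(x):=J$ and $K_n(x):=f_{\tau x}(K_{n-1}(\tau x))$. These intervals
decrease to the fibre of the attractor over $(\xi,x)$, and their endpoints
are continuous on $\T$. Thus $\varphi^\pm(\xi,x)=\phi^\pm(x)$, where $\phi^+$
is upper and $\phi^-$ is lower semi-continuous, and both satisfy
\begin{equation}\label{eq:inv}
\phi(x)=f_{\tau x}(\phi(\tau x))\qquad(x\in\T).
\end{equation}
Consequently $P=\T\times Q$ for a set $Q$ with $\tau^{-1}Q=Q$. If
$Q\ne\emptyset$, then $Q$ is dense, because the iterated preimages of any
point are dense, and $\dimH P=1+\dimH Q$ by the product formula
\cite[Chapter 7]{F}.

For $\nu\in\cM_T$ let $\nu^{(1)},\nu^{(2)}$ be the marginals, and let
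$h_\nu=h_\nu(T)=h_{\nu^{(1)}}(\tau)=h_{\nu^{(2)}}(\tau)$ be the entropy. Set
\[
\chi(\nu):=\int\log\tau'\,d\nu^{(2)},\qquad D(\nu):=h_\nu/\chi(\nu).
\]
Write $m^2$ for Lebesgue measure on $\T^2$,
$S_n\eta:=\sum_{k<n}\eta\circ\tau^k$, and $Z_n(x)$ for the interval of
linearity of $\tau^n$ containing $x$. A \emph{Gibbs measure} is the
equilibrium state of a potential that is H\"older continuous in the coding of
$T$ by the full two-shift. We use three classical facts; see \cite{B,R} for
the first two and \cite{HR} for the third.
\begin{enumerate}[(G1)]
\item A Gibbs measure $\nu$ is ergodic and equivalent to
$\nu^{(1)}\otimes\nu^{(2)}$, and its marginals have full support.
\item If $\eta$ is Lipschitz on $[0,a)$ and on $[a,1)$, then
$h_\nu+\int\eta\,d\nu^{(2)}$ has a unique maximizer $\nu\in\cM_T$, and this
is a Gibbs measure. If the maximum is $0$, then
$\nu^{(2)}(Z_n(x))\ge c\,e^{S_n\eta(x)}$ for some $c>0$ and all $n,x$. For
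$\eta=s\eta_1+q\eta_2$, with $\eta_1,\eta_2$ of this class, the integrals of
$\eta_1,\eta_2$ against the maximizer are continuous in $(s,q)$. For
$\eta=-\log\tau'$ the maximum is $0$ and the maximizer is $m^2$; that is,
$D(\nu)\le1$, with equality only for $\nu=m^2$.
\item If $\nu$ is ergodic and $\nu^{(2)}(E)=1$, then $\dimH E\ge D(\nu)$.
\end{enumerate}

\subsection{The classification and the dimension formula}
The results below are those of \cite{KO}. Let $\phi^{+-}$ be the largest
lower semi-continuous function below $\phi^+$ on $\T$, and $\phi^{-+}$ the
smallest upper semi-continuous function above $\phi^-$. Filling in the
closures $\overline{\cG\varphi^\pm}$ of the graphs of $\varphi^\pm$ along the
fibres gives the sets
\[
\widetilde{\cG\varphi^+}=\{\phi^{+-}(x)\le y\le\phi^+(x)\},\qquad
\widetilde{\cG\varphi^-}=\{\phi^-(x)\le y\le\phi^{-+}(x)\}.
\]
Let $\cP$ be the closure of the graph of $\varphi^\pm|_P$.

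\begin{theorem}[The two cases]\label{thm:top}
The map $f$ sends each of $\overline{\cG\varphi^\pm}$,
$\widetilde{\cG\varphi^\pm}$ and $\cP$ into itself. One of the following
holds.
\begin{enumerate}[A)]
\item $\widetilde{\cG\varphi^+}$ and $\widetilde{\cG\varphi^-}$ are disjoint,
and $P=\emptyset$.
\item $P$ is a dense $G_\delta$-set, namely the set of common continuity
points of $\varphi^+$ and $\varphi^-$. The set
$\cP\subseteq\overline{\cG\varphi^+}\cap\overline{\cG\varphi^-}$ projects
onto $\T^2$.
\end{enumerate}
\end{theorem}

The next two statements play no role in the proof of the dimension formula.
They refer to \emph{strong stable fibres in the $\xi$-plane}, that is, to
maximal solutions of $\ell'(u)=X(\xi,u,\ell(u))$ with $u\in[0,1]$, where
\[
X:=-\sum_{k\ge0}(A\circ f^k)\prod_{j<k}\Gamma\circ f^j,\qquad
A:=\frac{\partial_xf_x(y)}{f_x'(y)},\qquad
\Gamma:=\frac{\rho_\xi'}{f_x'(y)}\le\frac\sigma\kappa<1.
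\]
Smoothness is understood on $[0,1]$.

\begin{theorem}[Case A]\label{thm:A}
Let $\nu$ be a Gibbs measure in case A. For $\nu^{(1)}$-a.e.\ $\xi$, the
function $\varphi^*(\xi,\cdot)$ agrees $\nu^{(2)}$-a.e.\ with a unique strong
stable fibre $\gamma_\xi$, which is $\CLip$. Exactly one of three
alternatives holds.
\begin{enumerate}
\item[A1)] $\phi^{-+}<\gamma_\xi<\phi^{+-}$ on $[0,1]$ for a.e.\ $\xi$. Then
$\nu$ is of type (iii), and $\nu_{\varphi^\pm}$ is the only invariant measure
over $\nu$ carried by $\widetilde{\cG\varphi^\pm}$.
\item[A2$^+$)] $\gamma_\xi=\phi^{+-}$ for a.e.\ $\xi$. Then all invariant
measures over $\nu$ are carried by
$\widetilde{\cG\varphi^+}\cup\widetilde{\cG\varphi^-}$. Either
$\phi^{+-}<\phi^+$ a.s.\ and $\nu$ is of type (iii), or $\phi^{+-}=\phi^+$
a.s.\ and $\lambda^-(\nu)<0=\lambda^*(\nu)=\lambda^+(\nu)$.
\item[A2$^-$)] The mirror image of A2$^+$, with $\gamma_\xi=\phi^{-+}$.
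\end{enumerate}
\end{theorem}

\begin{theorem}[Case B]\label{thm:B}
In case B there are two alternatives.
\begin{enumerate}
\item[B1)] $\cP$ is not a graph. Then $\nu(P)=1$ and $\lambda^*(\nu)\le0$ for
all Gibbs measures $\nu$.
\item[B2)] $\cP$ is the graph of a continuous invariant function
$\hat\phi(x)$, which equals $\varphi^*$ a.s.\ for all Gibbs measures. If
$\hat\phi$ is Lipschitz, in particular if it has a bounded derivative, then
it is $\CLip$ and is a strong stable fibre in every $\xi$-plane.
\end{enumerate}
If $P$ is null for some Gibbs measure, then B2 holds and $\hat\phi$ is
$\CLip$.
\end{theorem}

\begin{theorem}[Dimension formula]\label{thm:dim}\quad
\begin{enumerate}[a)]
\item If $\inf\{\lambda^*(\nu):\nu\text{ Gibbs}\}>0$, then case A holds, so
$P$ is empty.
\item If $\lambda^*(\nu)<0$ for some $\nu\in\cM_T$, then case B holds and
\begin{equation}\label{eq:dim}
\dimH P=1+\sup\left\{\frac{h_\nu(T)}{\int\log\tau'(x)\,d\nu(\xi,x)}:
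\ \nu\in\cM_T,\ \lambda^*(\nu)\le0\right\}.
\end{equation}
Exactly one measure attains the supremum, and it is a Gibbs measure.
\end{enumerate}
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Since $\tau$ is a local homeomorphism of $\T$, the relation \eqref{eq:inv}
passes to limits. So the closures are forward invariant, and $\phi^{+-}$ and
$\phi^{-+}$ also satisfy \eqref{eq:inv}. The two filled-in sets meet exactly
over $W:=\{\phi^{+-}\le\phi^{-+}\}\supseteq Q$. This set is closed and
$\tau^{-1}W=W$, so $W=\emptyset$ or $W=\T$. The first possibility is case~A.

Let $W=\T$. At a common continuity point of $\phi^\pm$ we have
$\phi^+=\phi^{+-}\le\phi^{-+}=\phi^-$, so the point is in $Q$. Conversely,
semi-continuity makes both functions continuous at each point of $Q$. By
Baire's theorem $Q$ is therefore a dense $G_\delta$-set, and the compact set
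$\cP$ projects onto $\T^2$.
\end{proof}

Partial hyperbolicity enters the dimension formula only through the next
lemma. Put
\[
\beta:=\max_{\T\times J}|\partial_xf_x(y)|,\qquad L:=\beta/(\kappa-\sigma).
\]

\begin{lemma}\label{lem:cone}
Let $\xi,u,v\in[0,1)$ and $y,z\in J$. If $y-z>L|u-v|$, then
$f^n_{(\xi,u)}(y)>f^n_{(\xi,v)}(z)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The assumption reproduces itself under $f$, because
\[
f_u(y)-f_v(z)\ge\kappa(y-z)-\beta|u-v|>(\kappa L-\beta)|u-v|
=\sigma L|u-v|\ge L|\rho_\xi u-\rho_\xi v|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lip}
Let $\nu$ be a Gibbs measure with $\nu(P)=0$. For $\nu^{(1)}$-a.e.\ $\xi$,
the function $\varphi^*(\xi,\cdot)$ agrees $\nu^{(2)}$-a.e.\ with an
$L$-Lipschitz function $\gamma_\xi$ on $[0,1]$, and
$\phi^-\le\gamma_\xi\le\phi^+$ everywhere.
\end{lemma}

\begin{proof}
Let $c^\pm:=\int\varphi^\pm\,d\nu$, so that $c^-<c^+$, and let
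$M_n(\theta,y):=\frac1n\sum_{k<n}f^k_\theta(y)$. By Birkhoff's theorem for
$\varphi^\pm$ and by \eqref{eq:sep}, there is a Borel set $G$ of full measure
such that, for $\theta\in G$,
\[
\limsup_n M_n(\theta,y)\le c^-\ \text{ if }y<\varphi^*(\theta),\qquad
\liminf_n M_n(\theta,z)\ge c^+\ \text{ if }z>\varphi^*(\theta).
\]
(For starting points outside the attractor, use monotonicity instead of
\eqref{eq:sep}.)

Suppose that $(\xi,u),(\xi,v)\in G$ and
$\varphi^*(\xi,u)-\varphi^*(\xi,v)>L|u-v|$. Choose
\[
\varphi^*(\xi,v)<z<y<\varphi^*(\xi,u)\quad\text{with}\quad y-z>L|u-v|.
\]
Lemma~\ref{lem:cone} gives $M_n((\xi,u),y)>M_n((\xi,v),z)$ for all $n$. Hence
$c^-\ge c^+$, a contradiction.

So $\varphi^*(\xi,\cdot)$ is $L$-Lipschitz on the section
$\{u:(\xi,u)\in G\}$. By (G1), for a.e.\ $\xi$ this section has full
$\nu^{(2)}$-measure and is dense. Let $\gamma_\xi$ be the continuous
extension. The inequalities $\phi^-\le\gamma_\xi\le\phi^+$ hold on the
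section, and by semi-continuity of $\phi^\pm$ they hold on its closure.
\end{proof}

\begin{corollary}\label{cor:graph}
Suppose that $P\ne\emptyset$ is null for some Gibbs measure. Then
$\phi^\pm|_Q$ extends to a Lipschitz function $\hat\phi$ on $\T$ that
satisfies \eqref{eq:inv} and $\phi^-\le\hat\phi\le\phi^+$. For every Gibbs
measure, $\varphi^*(\xi,x)=\hat\phi(x)$ a.s. The exponent
$\hat\lambda(\nu):=\int\log f_x'(\hat\phi(x))\,d\nu^{(2)}(x)$ satisfies
\begin{equation}\label{eq:compare}
\hat\lambda(\nu)\le\lambda^*(\nu)\quad\text{for all }\nu\in\cM_T,
\text{ with equality if $\nu$ is a Gibbs measure.}
\end{equation}
\end{corollary}

\begin{proof}
Each $\gamma_\xi$ from Lemma~\ref{lem:lip} equals $\phi^\pm$ on the dense set
$Q$. So all of them, for all $\xi$ and all Gibbs measures with $\nu(P)=0$,
are one function $\hat\phi$, and $\varphi^*=\hat\phi$ a.s.\ for these
measures. For the other Gibbs measures $\nu(P)=1$, and this identity is
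trivial.

The relation $\hat\phi(\rho_\xi u)=f_u(\hat\phi(u))$ holds for $u\in Q$, and
hence for all $u\in[0,1]$. This gives \eqref{eq:inv}. It also gives
$f_0(\hat\phi(0))=\hat\phi(a)=f_0(\hat\phi(1))$, so that
$\hat\phi(0)=\hat\phi(1)$. Finally, for ergodic $\nu$ no invariant graph has
exponent above $\lambda^*(\nu)$, by Proposition~\ref{prop:tri}. The ergodic
decomposition yields \eqref{eq:compare}.
\end{proof}

In the situation of the corollary, put
$\psi(x):=\log f'_{\tau x}(\hat\phi(\tau x))$. This function is Lipschitz,
and $\int\psi\,d\nu^{(2)}=\hat\lambda(\nu)$.

\begin{lemma}\label{lem:width}
If $x\in Q$, then $\liminf_n\frac1nS_n\psi(x)\le0$.
\end{lemma}

\begin{proof}
For any $x\in\T$ there is $y\in K_{n-1}(\tau x)$ with
$|K_n(x)|=f'_{\tau x}(y)\,|K_{n-1}(\tau x)|$. The point $\hat\phi(\tau x)$
lies in the same interval. So
$e^{\psi(x)}\le f'_{\tau x}(y)\,(1+C|K_{n-1}(\tau x)|)$, where
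$C:=\max_{\T\times J}|f_x''|/\kappa$. Dividing, we obtain
\[
\frac1{|K_n(x)|}\le e^{-\psi(x)}\left(\frac1{|K_{n-1}(\tau x)|}+C\right),
\quad\text{and by iteration}\quad
\frac1{|K_n(x)|}\le\Big(C+\frac1{|J|}\Big)\sum_{k=1}^ne^{-S_k\psi(x)}.
\]
If $x\in Q$, then $|K_n(x)|\to0$. So the series diverges, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $P=\emptyset$, then case A holds, and the hypothesis of b) fails by
\eqref{eq:signs} and the ergodic decomposition. If $m^2(P)=1$, then case B
holds and $\lambda^*(m^2)\le0$. So the hypothesis of a) fails, and by (G2)
both sides of \eqref{eq:dim} equal $2$, with $m^2$ as the only maximizer.

We may therefore assume that $P\ne\emptyset$ and $m^2(P)=0$. Then case B
holds and Corollary~\ref{cor:graph} applies. For $q\ge0$ define
\begin{equation}\label{eq:s}
s(q):=\sup_{\nu\in\cM_T}
\left(D(\nu)-q\,\frac{\hat\lambda(\nu)}{\chi(\nu)}\right).
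\end{equation}
As $\chi$ lies between two positive constants, $s$ is Lipschitz and
$\sup_\nu\big(h_\nu-q\hat\lambda(\nu)-s(q)\chi(\nu)\big)=0$. Apply (G2) to
$\eta=-q\psi-s(q)\log\tau'$. It shows that \eqref{eq:s} has a unique
maximizer $\nu_q$, that $\nu_q$ is a Gibbs measure with $\nu_0=m^2$, that
$\hat\lambda(\nu_q)$ is continuous in $q$, and that
\begin{equation}\label{eq:gibbs}
|Z_n(x)|^{s(q)}\le C_q\,e^{qS_n\psi(x)}\,\nu_q^{(2)}(Z_n(x))
\qquad\text{for all }n,x.
\end{equation}

We claim that
\begin{equation}\label{eq:upper}
0\le\dimH Q\le s(q)\qquad\text{for all }q\ge0.
\end{equation}
Given $t>s(q)$, choose $\varepsilon>0$ with
$r:=\sigma^{t-s(q)}e^{q\varepsilon}<1$. Let $\mathcal Z_n$ consist of the
intervals $Z_n(x)$ with $S_n\psi(x)\le\varepsilon n$. They have length at
most $\sigma^n$, so \eqref{eq:gibbs} gives
$\sum_{Z\in\mathcal Z_n}|Z|^t\le C_qr^n$. By Lemma~\ref{lem:width}, the family
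$\bigcup_{n\ge N}\mathcal Z_n$ covers $Q$ for every $N$, and its sum
$\sum|Z|^t$ tends to $0$ as $N\to\infty$. Since $Q\ne\emptyset$, this forces
$t>0$ and $\dimH Q\le t$. The claim follows.

a) Suppose that $\lambda^*\ge c>0$ on all Gibbs measures. Then
$\hat\lambda(\nu_q)\ge c$ by \eqref{eq:compare}, so
$s(q)\le1-qc/\max\log\tau'<0$ for large $q$. This contradicts
\eqref{eq:upper}.

b) By hypothesis and \eqref{eq:compare}, some $\nu$ has $\hat\lambda(\nu)<0$.
Hence $s(q)\to\infty$ as $q\to\infty$. On the other hand, $s(q)\le1$ whenever
$\hat\lambda(\nu_q)\ge0$, and $\hat\lambda(\nu_0)=\lambda^*(m^2)\ge0$ by
\eqref{eq:signs}. So there is a largest $q_0\ge0$ with
$\hat\lambda(\nu_{q_0})\ge0$. By continuity and \eqref{eq:compare},
\[
\lambda^*(\nu_{q_0})=\hat\lambda(\nu_{q_0})=0,\qquad D(\nu_{q_0})=s(q_0).
\]
For $q>q_0$ we have $\lambda^*(\nu_q)=\hat\lambda(\nu_q)<0$, and therefore
$\nu_q^{(2)}(Q)=1$ by \eqref{eq:signs}. Now (G3) gives
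\[
\dimH Q\ge D(\nu_q)=s(q)+q\,\frac{\hat\lambda(\nu_q)}{\chi(\nu_q)}
\longrightarrow s(q_0)\qquad(q\searrow q_0).
\]
Together with \eqref{eq:upper}, this shows that $\dimH P=1+D(\nu_{q_0})$.

Finally, let $\nu\in\cM_T$ satisfy $\lambda^*(\nu)\le0$. Then
$\hat\lambda(\nu)\le0$, so
\[
D(\nu)\le D(\nu)-q_0\frac{\hat\lambda(\nu)}{\chi(\nu)}\le s(q_0)
=D(\nu_{q_0}),
\]
and the second inequality is strict unless $\nu=\nu_{q_0}$. Thus $\nu_{q_0}$
is the unique maximizer in \eqref{eq:dim}.
\end{proof}

\appendix

\section{Proofs of the fine structure theorems}

Strong stable fibres need not be constructed in advance. It is enough to
recognize the Lipschitz functions that we already have.

\begin{lemma}\label{lem:smooth}
Let $g_0,g_1,\ldots:[0,1]\to J$ have a common Lipschitz constant, and suppose
that $g_{n+1}(\rho_{\tau^n\xi}u)=f_u(g_n(u))$ for all $n,u$. Then $g_0$ is
$\CLip$ and is a strong stable fibre in the $\xi$-plane.
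\end{lemma}

\begin{proof}
Differentiation gives $g_n'(u)=-A+\Gamma\,g_{n+1}'(\rho_{\tau^n\xi}u)$ for
Lebesgue-a.e.\ $u$, with $A$ and $\Gamma$ evaluated at
$(\tau^n\xi,u,g_n(u))$. Since $\Gamma\le\sigma/\kappa<1$, iteration yields
$g_0'(u)=X(\xi,u,g_0(u))$ a.e. The maps $u\mapsto f^j(\xi,u,g_0(u))$ trace
pieces of the graphs of the $g_j$, so they are Lipschitz uniformly in $j$.
Also, $A$ and $\Gamma$ are $C^1$ in $(x,y)$. Hence the $k$-th term of the
series for $X(\xi,u,g_0(u))$ has Lipschitz constant
$O((k+1)(\sigma/\kappa)^k)$. The sum is therefore Lipschitz, and it is the
derivative of $g_0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\gamma_\xi$ from Lemma~\ref{lem:lip}. As a continuous version of
$\varphi^*(\xi,\cdot)$ it is unique. It is measurable in $\xi$, because
$\gamma_\xi(u)$ is the limit of the $\nu^{(2)}$-means of
$\varphi^*(\xi,\cdot)$ over $Z_n(u)$. The a.s.\ invariance of $\varphi^*$,
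together with (G1) and continuity, gives
$\gamma_{\tau\xi}(\rho_\xi u)=f_u(\gamma_\xi(u))$ for a.e.\ $\xi$ and all
$u$. So Lemma~\ref{lem:smooth} applies to $g_n=\gamma_{\tau^n\xi}$.

The sets $H_\xi:=\{u\in[0,1]:\gamma_\xi(u)\ge\phi^{+-}(u)\}$ are closed, and
$\rho_\xi(H_\xi)\subseteq H_{\tau\xi}$ for a.e.\ $\xi$, because $\phi^{+-}$
satisfies \eqref{eq:inv}. By ergodicity, $H_\xi$ is a.s.\ empty or a.s.\
non-empty. In the first case $\gamma_\xi<\phi^{+-}$ on $[0,1]$.

In the second case, take a $\nu$-typical point $(\xi,x)$, and let $\xi_n$ be
the first coordinate of $T^{-n}(\xi,x)$. The map
$\rho_{\xi_1}\circ\dots\circ\rho_{\xi_n}$ sends $H_{\xi_n}\ne\emptyset$ into
$H_\xi\cap\overline{Z_n(x)}$. Letting $n\to\infty$ gives $x\in H_\xi$. By
(G1), $H_\xi=[0,1]$ for a.e.\ $\xi$. Since $\gamma_\xi\le\phi^+$ is
continuous, we also have $\gamma_\xi\le\phi^{+-}$ on $(0,1)$, so equality
holds there. In particular $\phi^{+-}$ is continuous at $a$. By
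\eqref{eq:inv} it is continuous at $\tau a=0\in\T$, and equality extends to
$[0,1]$.

The same argument applies to $\phi^{-+}$. As $\phi^{-+}<\phi^{+-}$ in case A,
exactly one of the three alternatives occurs. The statements about exponents
and measures are then read off from Proposition~\ref{prop:tri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $P$ is null for some Gibbs measure, then Corollary~\ref{cor:graph} shows
that $\cP$ is the graph of a Lipschitz invariant function $\hat\phi$, equal
to $\varphi^*$ a.s.\ for all Gibbs measures. Otherwise $\nu(P)=1$ for all
Gibbs measures, and $\lambda^*(\nu)\le0$ by \eqref{eq:signs}. If in this
situation the compact, forward invariant set $\cP$ is a graph, then the
corresponding function $\hat\phi$ is continuous and invariant, and it equals
$\varphi^*$ on $P$. Whenever $\hat\phi$ is Lipschitz, Lemma~\ref{lem:smooth}
applies to $g_n=\hat\phi$ and every $\xi$.
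\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an
invariance principle and applications}, Invent. Math. 181 (2010), 115--189.

\bibitem{BS} L. Barreira and B. Saussol, \emph{Variational principles and
mixed multifractal spectra}, Trans. Amer. Math. Soc. 353 (2001), 3919--3944.

\bibitem{B} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of
Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CP} O. Costa and M. Poletti, \emph{Emergence of partially hyperbolic
skew-products with circle fibers}, arXiv:2610.20946 (2026).

\bibitem{FKG} S. Fadaei, G. Keller and F. H. Ghane, \emph{Invariant graphs
for chaotically driven maps}, Nonlinearity 31 (2018); arXiv:1804.08370.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and
Applications}, Wiley, 1990.

\bibitem{HR} F. Hofbauer and P. Raith, \emph{The Hausdorff dimension of an
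ergodic invariant measure for a piecewise monotonic map of the interval},
Canad. Math. Bull. 35 (1992), 84--98.

\bibitem{H} E. Hopf, \emph{Statistik der geod\"atischen Linien in
Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss.
Leipzig 91 (1939), 261--304.

\bibitem{J} T. J\"ager, \emph{Quasiperiodically forced interval maps with
negative Schwarzian derivative}, Nonlinearity 16 (2003), 1239--1255.

\bibitem{KO13} G. Keller and A. Otani, \emph{Bifurcation and Hausdorff
dimension in families of chaotically driven maps with multiplicative
forcing}, Dyn. Syst. 28 (2013), 123--139; arXiv:1208.2888.

\bibitem{KO} G. Keller and A. Otani, \emph{Chaotically driven sigmoidal
maps}, Stoch. Dyn. 18 (2018), no.~2, 1850009; arXiv:1610.10010.

\bibitem{L} F. Ledrappier, \emph{Positivity of the exponent for stationary
sequences of matrices}, in: Lyapunov Exponents, Lecture Notes in Math. 1186,
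Springer, 1986, 56--73.

\bibitem{O} A. Otani, Doctoral thesis, Universit\"at Erlangen-N\"urnberg,
2015. Results are cited as quoted in \cite{KO}.

\bibitem{R} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley, 1978.

\end{thebibliography}

\end{document}
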